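\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\nH}{\nabla_H}
\newcommand{\dH}{\Delta_H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp regularity threshold for the primitive equations]
{The sharp regularity threshold for well-posedness of the 3D primitive
equations with horizontal viscosity and vertical diffusivity}
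\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations; global well-posedness; non-uniqueness;
horizontal viscosity; vertical diffusivity.}
\subjclass[2020]{35Q35, 35Q86, 35A02, 76D03, 86A10.}

\begin{abstract}
We study the three-dimensional primitive equations with horizontal viscosity
and with heat diffusion in the vertical direction only, and determine how much
horizontal regularity of the temperature is needed for well-posedness. Suppose
that the initial temperature and the heat source are bounded and have
$s\in(0,1]$ horizontal derivatives in $L^r$. If $s>\max\{\frac12,\frac2r\}$,
there is a unique global solution. If $s<\max\{\frac12,\frac2r\}$, uniqueness
fails: for a suitable heat source in this class and a $C^1$ body force, two
different solutions start from rest. In particular, the critical H\"older
exponent for the forced problem is $\frac12$, and the known condition
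$\nH T\in L^q$, $q>2$, cannot be relaxed to $q<2$.
\end{abstract}

\maketitle

\section{Introduction}

The primitive equations are the basic model for the large-scale motion of the
oceans and the atmosphere. We consider them in the form
\begin{gather}
\partial_tv+(v\cdot\nH)v+w\partial_zv-\dH v-\nu\partial_z^2v+f_0v^\perp+\nH p=F,
\label{e1}\\
\partial_zp+T=0,\qquad \nH\cdot v+\partial_zw=0,\label{e2}\\
\partial_tT+v\cdot\nH T+w\partial_zT-\partial_z^2T=Q.\label{e3}
\end{gather}
Here $v$ and $w$ are the horizontal and vertical velocities, $p$ is the
pressure, $T$ is the temperature, $f_0\in\R$, and $v^\perp=(-v_2,v_1)$. The
operators $\nH$ and $\dH$ act on the horizontal variable $x=(x_1,x_2)$. The body
force $F$ and the heat source $Q$ are given. The case of main interest is
$\nu=0$, but every fixed $\nu\geq0$ is allowed.

The analysis of the primitive equations goes back to Lions--Temam--Wang
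\cite{LTW}. With full dissipation, global strong solutions in three dimensions
were obtained by Cao--Titi \cite{CT07}; see also \cite{Kob,KZ,Petcu}. Much of the
later work asks how much dissipation, and how much regularity of the data, can
be given up. Horizontal diffusivity was removed in \cite{CT12,CLT14}, and
vertical viscosity and diffusivity were removed in \cite{CLT16,CLT17}.
Cao--Li--Titi \cite{CLT20} then treated \eqref{e1}--\eqref{e3} with $\nu=0$.
Other forms of partial dissipation are studied in the recent papers
\cite{LinTan,LWD,WZ}.

When heat diffuses horizontally and the viscosity is full, uniqueness requires
no horizontal derivative of the data \cite{LT17,LY}. In two dimensions, with
full dissipation, even Leray--Hopf solutions are unique \cite{LLTW}. For
\eqref{e1}--\eqref{e3}, in contrast, the results known to us all require a full
horizontal derivative of the temperature. The best one is due to
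Cao--Li--Titi--Wang \cite{CLTW}. For $\nu=0$ and $F=Q=0$, they proved global
well-posedness if, for some $q>2$,
\begin{equation}\label{cltw}
(v_0,T_0)\in H^1\cap L^\infty,\qquad(\partial_zv_0,\nH T_0)\in L^q,\qquad
v_0\in L^1_zB^1_{q,2}.
\end{equation}
One may ask whether this derivative is really needed. For the two-dimensional
Euler equations \cite{Yud}, and for the two-dimensional Boussinesq system with
horizontal viscosity \cite{DP,LLT}, it is enough that the transported scalar be
bounded. We show that for \eqref{e1}--\eqref{e3} the answer lies in between:
half a derivative in $L^4$ is the threshold.

Let $M=\R^2/\mathbb Z^2$ and $\Omega=M\times(-h,h)$. As in \cite{CLTW}, we impose
\begin{gather}
\text{all functions are periodic in }x\text{ and }z,\label{bc1}\\
v,p,F\text{ are even in }z,\qquad w,T,Q\text{ are odd in }z,\label{bc2}\\
(v,T)|_{t=0}=(v_0,T_0).\label{ic}
\end{gather}
Write $\overline f$ for the vertical mean of $f$. If $\overline f=0$, let
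$\cI f$ be the periodic primitive of $f$ in $z$ with zero vertical mean. Then
$w=-\cI\nH\cdot v$ and $p=P(x,t)-\cI T$. With $\cA_v=v\cdot\nH+w\partial_z$, the
system becomes
\begin{gather}
\partial_tv+\cA_vv-\dH v-\nu\partial_z^2v+f_0v^\perp+\nH(P-\cI T)=F,\qquad
\nH\cdot\overline v=0,\label{mom}\\
\partial_tT+\cA_vT-\partial_z^2T=Q.\label{temp}
\end{gather}
We also set
\begin{equation}\label{defY}
\cS T=\nH\dH^{-1}\cI T,\qquad Y=v+\cS T,
\end{equation}
where $\dH^{-1}$ annihilates the horizontal mean. The horizontal divergence and
curl of $Y$ are, up to a horizontal mean, the auxiliary functions $\eta$ and
$\theta$ of \cite{CLT20,CLTW}.

We denote by $\|\cdot\|_r$ the norm of $L^r(\Omega)$, and by $L^r_zX$ the space
$L^r(-h,h;X(M))$. Let $\delta_yf=f(x+y,z)-f(x,z)$ for $y\in\R^2$. For
$0<s\leq1$ and $1\leq r\leq\infty$, let $\cB^{s,r}$ be the space with norm
\[
\|f\|_{\cB^{s,r}}=\|f\|_\infty+\sup_{y\neq0}|y|^{-s}\|\delta_yf\|_r .
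\]
Thus $\cB^{s,\infty}$ consists of the bounded functions that are uniformly
H\"older continuous in $x$. For $r>1$, $\cB^{1,r}$ consists of the bounded
functions with $\nH f\in L^r$. Finally, for $0<s<1$, let
$\cW^s=L^\infty(\Omega)\cap L^4_zW^{s,4}$. None of these spaces involves
vertical derivatives.

\begin{definition}
A pair $(v,T)$ is an \emph{admissible solution} on $(0,\cT)$ if it is weakly
continuous in $L^2(\Omega)$, satisfies \eqref{bc1}--\eqref{temp} in the sense of
distributions, and, for some $\sigma>\frac12$,
\begin{gather*}
T\in L^\infty(\Omega\times(0,\cT)),\qquad\partial_zT\in L^2(0,\cT;L^2(\Omega)),\\
Y\in L^\infty(0,\cT;H^1(\Omega)),\qquad
\nH Y\in L^2(0,\cT;H^1(\Omega)\cap L^1_zW^{\sigma,4}).
\end{gather*}
It is \emph{global} if it is admissible on $(0,\cT)$ for every finite $\cT$.
\end{definition}

The definition asks for no horizontal regularity of $T$. Below, data and forces
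always have the symmetries \eqref{bc1}--\eqref{bc2}, and
$\nH\cdot\overline{v_0}=0$.

\begin{theorem}\label{thm1}
Let $2<q\leq4$ and $\frac12<s<\frac32-\frac2q$. Assume that
\begin{gather*}
v_0\in H^1(\Omega)\cap L^\infty(\Omega)\cap L^1_zB^s_{4,2},\qquad
\partial_zv_0\in L^q(\Omega),\qquad T_0\in\cW^s,\\
F\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty}(\Omega)),\qquad
Q\in L^\infty_{\rm loc}([0,\infty);\cW^s).
\end{gather*}
Then there is exactly one global admissible solution, and
$T\in L^\infty_{\rm loc}([0,\infty);\cW^s)$. On bounded sets of such data, and on
bounded time intervals, the solution depends H\"older continuously in
$L^2(\Omega)$ on $(v_0,T_0)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<s\leq1$, $1\leq r\leq\infty$, and $s<\max\{\frac12,\frac2r\}$. There exist
\[
F\in C^\infty([0,\infty);C^1(\overline\Omega)),\qquad
Q\in C^\infty([0,\infty);\cB^{s,r}\cap C(\overline\Omega))
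\]
for which the problem with $v_0=0$ and $T_0=0$ has two different global
admissible solutions $(v^\pm,T^\pm)$. Both are smooth for $t>0$, and $v^\pm$ and
$T^\pm$ belong to the same spaces as $F$ and $Q$, respectively. The difference
of the two solutions is $C^\infty$ up to $t=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $0<s\leq1$ and $1\leq r\leq\infty$. Consider all data with
$v_0\in W^{1,\infty}(\Omega)$, $T_0\in\cB^{s,r}$,
$F\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty}(\Omega))$ and
$Q\in L^\infty_{\rm loc}([0,\infty);\cB^{s,r})$. If $s>\max\{\frac12,\frac2r\}$,
each of them has exactly one global admissible solution. If
$s<\max\{\frac12,\frac2r\}$, some of them have more than one.
\end{corollary}

\begin{remark}
Theorem \ref{thm1} covers all data satisfying \eqref{cltw}. Indeed, we may assume
$q\leq4$. Then $\|\delta_yT_0\|_4^4\leq C\|\delta_yT_0\|_q^q\leq C|y|^q$ and
$B^1_{q,2}(M)\subset B^{3/2-2/q}_{4,2}(M)$, so any $s>\frac12$ close to
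$\frac12$ will do. The theorem also allows temperatures that are only
$C^{\frac12+}$ in $x$ and discontinuous in $z$. Theorem \ref{thm2} with $s=1$
shows that the condition $\nH T\in L^q$ does not give uniqueness when $q<2$.
With $r=\infty$, it shows that there is no uniqueness theorem of Yudovich type
for the forced system, even when $v$ is $C^1$ and $T$ is H\"older continuous.
\end{remark}

\begin{remark}
Theorem \ref{thm2} uses the forces in an essential way, as do the examples of
Vishik \cite{Vishik} and Albritton--Bru\'e--Colombo \cite{ABC}. We do not prove
non-uniqueness for $F=Q=0$. We also do not treat the endpoint
$s=\max\{\frac12,\frac2r\}$, which includes $T_0\in H^1\cap L^\infty$. Non-unique
solutions of the viscous primitive equations in much weaker classes were
obtained by convex integration in \cite{BMT}.
\end{remark}

The exponent $\frac12$ comes from a competition between two terms. Let
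$(V,W,\Theta)$ be the difference of two solutions. At small horizontal scales
$V\approx-\cS\Theta$, so $V$ is one horizontal derivative smoother than
$\Theta$, while $W$ is as rough as $\Theta$. Suppose we estimate $\Theta$ in
$L^2_zH^{-\sigma}$. The term $\nH\cdot(VT)$ then requires $T$ to be a multiplier
on $H^{1-\sigma}(M)$, and the term $\partial_z(WT)$ requires it to be a
multiplier on $H^\sigma(M)$. The best choice is $\sigma=\frac12$. Negative norms
are used for uniqueness in \cite{LLT}. The extra difficulty here is that,
without vertical viscosity, horizontal Sobolev norms of $V$ are not compatible
with the transport term $w\partial_zV$. We avoid them by estimating
$V+\cS\Theta$ in $L^2$.

For Theorem \ref{thm2} we turn this competition into an amplifier. Consider a
temperature wave of amplitude $a$ and frequency $k$, placed in a column of width
$\ell$. A small, slowly varying velocity $V$ shifts the wave and leaves a
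temperature perturbation of size $ak|V|$. The vertical velocity of this
perturbation acts on a second wave, located at another depth and in quadrature
with the first. The result is a non-oscillating heat flux, which induces a new
slowly varying velocity of size $a^2k\ell|V|$. The gain $a^2k\ell$ is the square
of the size of the wave in $W^{\frac12,4}(M)$. We arrange infinitely many such
stages, accumulating at $t=0$, and obtain a nonzero solution of a linearized
system with zero initial data. Passing a solution through a sequence of scales
is an idea that goes back to Pli\'s \cite{Plis}; see \cite{CP} for a recent use
in fluid dynamics. The step from the linearized to the nonlinear system is
Golovkin's \cite{Gol}.

Section \ref{s2} collects some inequalities. Section \ref{s3} contains the
a priori estimates, and Section \ref{s4} the proof of Theorem \ref{thm1}. The
amplifier is built in Section \ref{s5}. Theorem \ref{thm2} and Corollary
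\ref{cor} are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Let $\Lambda=1+(-\dH)^{1/2}$ and
\[
|f|_\sigma=\|\Lambda^\sigma f\|_2,\qquad\sigma\in\R,
\]
which is the norm of $L^2_zH^\sigma$. For odd $f$ and even $j$ we have
\begin{equation}\label{Sfacts}
\partial_z\cS f=\nH\dH^{-1}f,\qquad\cS\partial_zj=\nH\dH^{-1}(j-\overline j),\qquad
\|\nH\cS f\|_{L^\infty_zX}\leq C\|f\|_{L^1_zX}.
\end{equation}
Here $X$ is any of $H^\sigma$, $W^{s,4}$, or $L^r$ with $1<r<\infty$.

\begin{lemma}[Lemma 2.4 in \cite{CLT17}]\label{logsob}
If $q>2$ and $f$ is periodic, then
\[
\|f\|_\infty^2\leq C\max\Big\{1,\sup_{r\geq2}\frac{\|f\|_r^2}{r}\Big\}
\log\big(e+\|(f,\nH f)\|_4+\|(f,\partial_zf)\|_q\big).
\]
\end{lemma}

\begin{lemma}\label{prod}
Let $\frac12<\sigma<1$. For functions $f,g$ and a vector field $b$ on $M$,
\begin{gather}
\|fg\|_{H^{\pm1/2}}\leq C\|f\|_{W^{\sigma,4}}\|g\|_{H^{\pm1/2}},\label{pa}\\
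\|fg\|_{H^{1/2}}\leq C\|f\|_{H^1}\|g\|_{H^1},\qquad
\|fg\|_{H^{-1}}\leq C\|f\|_{H^1}\|g\|_{H^{-1/2}},\label{pb}\\
\Big|\int_M(b\cdot\nH g)\Lambda g\,dx\Big|\leq
C\|\nH b\|_{L^\infty}\|g\|_{H^{1/2}}^2\qquad(g\in H^1).\label{pc}
\end{gather}
\end{lemma}

\begin{proof}
We use the formula
\[
\int_Mf(-\dH)^{1/2}g\,dx=c\int_{\R^2}\int_M\delta_yf\,\delta_yg\,dx\,\frac{dy}{|y|^3}.
\]
We have $W^{\sigma,4}\subset L^\infty$, $H^{1/2}\subset L^4$, and
\[
\|\delta_y(fg)\|_{L^2}\leq\|f\|_{L^\infty}\|\delta_yg\|_{L^2}
+C\min\{1,|y|^\sigma\}\|f\|_{W^{\sigma,4}}\|g\|_{L^4}.
\]
This gives \eqref{pa} with the plus sign. The first part of \eqref{pb} follows
from $W^{1,4/3}\subset H^{1/2}$. The statements with negative exponents follow
by duality. For \eqref{pc}, write
$\delta_y(b\cdot\nH g)=(b\cdot\nabla_x+\delta_yb\cdot\nabla_y)\delta_yg$ and
integrate by parts in $x$ and $y$.
\end{proof}

Fix $s\in(\frac12,1)$. For $0<\rho\leq1$, set
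\[
K_\rho(y)=(|y|+\rho)^{-2-4s},\qquad
[f]_\rho^4=\int_{\R^2}\|\delta_yf\|_4^4K_\rho(y)\,dy.
\]
This is finite for bounded $f$. As $\rho\downarrow0$ it increases to the fourth
power of the seminorm of $L^4_zW^{s,4}$. Truncated kernels of this kind are used
in \cite{BJ}. The next lemma is a version of the Beale--Kato--Majda inequality
\cite{BKM}.

\begin{lemma}\label{loglip}
If $f$ is bounded and odd in $z$, then
\[
\|\delta_y\cS f\|_\infty\leq C(1+\|f\|_\infty)(|y|+\rho)\log(e+[f]_\rho),
\]
with $C$ independent of $\rho$.
\end{lemma}

\begin{proof}
Fix $z$, and let $\Phi_j$ be the horizontal Littlewood--Paley blocks of $\cI f$
at frequency $2^j\geq1$. We always have $\|\Phi_j\|_{L^\infty}\leq C\|f\|_\infty$.
Each block is an average of the differences $\delta_y\cI f$ against a Schwartz
function at scale $2^{-j}$. If $2^j\leq1/\rho$, H\"older's inequality therefore
gives $\|\Phi_j\|_{L^4}\leq C2^{-js}[f]_\rho$, and Bernstein's inequality gives
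$\|\Phi_j\|_{L^\infty}\leq C2^{-j(s-1/2)}[f]_\rho$. These blocks contribute to
$|\nH\cS f|$ at most
\[
C\sum_j\min\{\|f\|_\infty,2^{-j(s-1/2)}[f]_\rho\}
\leq C(1+\|f\|_\infty)\log(e+[f]_\rho).
\]
The remaining blocks contribute to $|\cS f|$ at most $C\rho\|f\|_\infty$.
\end{proof}

\section{A priori estimates}\label{s3}

For $0\leq\ve\leq\frac12$, the \emph{$\ve$-system} is \eqref{mom}--\eqref{temp}
with $\nu$ replaced by $\nu_\ve=\nu+\ve$, and with $-\ve\dH T$ added to the left
side of \eqref{temp}. If $\ve>0$ the dissipation is full, and smooth data and
forces give a unique global smooth solution \cite{CT07,Petcu}.

Put $\lambda=(1-\ve)^{-1}$ and $Y=v+\lambda\cS T$, which agrees with
\eqref{defY} when $\ve=0$. Since $\dH\cS T=\nH\cI T$, the buoyancy term drops out
of the equation for $Y$:
\begin{gather}
\partial_tY-\dH Y-\nu_\ve\partial_z^2Y+\nH P=G-\cA_vv,\qquad
\nH\cdot\overline Y=0,\label{eqY}\\
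G=F-f_0v^\perp+\lambda\cS\big[(1-\nu_\ve)\partial_z^2T+Q-\nH\cdot(vT)
-\partial_z(wT)\big].\label{eqG}
\end{gather}

\subsection{Estimates on the velocity}

\begin{proposition}\label{propv}
Let $(v,T)$ be a smooth solution of the $\ve$-system on $[0,\cT]$, and let $q$
and $s$ be as in Theorem \ref{thm1}. Then
\[
\sup_{0\leq t\leq\cT}\big(\|T\|_\infty+\|Y\|_{H^1}\big)
+\int_0^\cT\big(\|\partial_zT\|_2^2+\|\nH Y\|_{H^1}^2
+\|\nH Y\|_{L^1_zW^{s,4}}^2\big)dt\leq C.
\]
The constant depends only on $q,s,h,\nu,f_0,\cT$ and on the norms of the data
and forces that appear in Theorem \ref{thm1}.
\end{proposition}

Steps 1--4 below follow \cite{CLT16,CLT20,CLTW}. We include them because forces
are present, and because we need constants that do not depend on $\nH T_0$.

\begin{proof}
\emph{Step 1.} The maximum principle and the energy identities give
\[
\sup_t\big(\|T\|_\infty+\|v\|_2\big)+\int_0^\cT\|(\nH v,\partial_zT)\|_2^2dt\leq C.
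\]
By \eqref{Sfacts}, $\nH(v-Y)$ and $\partial_z(v-Y)$ are bounded in
$L^\infty_zL^r$, and $\nH\partial_z(v-Y)$ is bounded in $L^r(\Omega)$, for every
finite $r$. Moreover,
\begin{equation}\label{Gbound}
\|G\|_{L^2_zL^4}\leq C\big(1+\|v\|_4+\|(\nH v,\partial_zT)\|_2\big).
\end{equation}

\emph{Step 2: $\|v\|_r\leq C\sqrt r$ for $r\geq4$.} Let
$d_r=\int_\Omega|v|^{r-2}\big(|\nH v|^2+(r-2)|\nH|v||^2\big)$. Test \eqref{mom} with
$|v|^{r-2}v$, and integrate by parts in the term containing $\cI T$. This gives
\begin{equation}\label{Lr}
\frac1r\frac d{dt}\|v\|_r^r+\frac12d_r\leq Cr\|v\|_r^{r-2}
+\int_\Omega(F-\nH P)\cdot|v|^{r-2}v .
\end{equation}
The pressure, normalized to have zero mean, solves
\[
-\dH P=\nH\cdot\big(\nH\cdot\overline{v\otimes v}+f_0\overline v^\perp-\overline F\big).
\]
Since $\|v\|_{L^8(M)}^2\leq C\|v\|_{L^4(M)}\|v\|_{H^1(M)}$, we obtain
$\|P\|_{L^4(M)}\leq C(1+\|v\|_4|v|_1)$. For $r=4$, an integration by parts bounds
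the pressure term in \eqref{Lr} by
\[
C\|P\|_{L^4(M)}\|v\|_4d_4^{1/2}\leq\tfrac14d_4+C(1+|v|_1^2)(1+\|v\|_4^4).
\]
Hence $\sup_t\|v\|_4+\int_0^\cT d_4\,dt\leq C$. Consequently
$\mathsf p=1+\|\nH P\|_{L^2(M)}$ is bounded in $L^2(0,\cT)$.

For general $r$, put $g=|v|^{r/2}$, so that $d_r\geq\frac2r\|\nH g\|_2^2$. By the
Gagliardo--Nirenberg inequality on $M$, the last term in \eqref{Lr} is at most
\begin{align*}
C\mathsf p\int_{-h}^h\|g^{2-\frac2r}\|_{L^2(M)}dz
&\leq C\mathsf p\|g\|_2|g|_1^{1-\frac2r}
\leq C\mathsf p\|v\|_r^{\frac r2-1}|g|_1\\
&\leq\tfrac12d_r+Cr\mathsf p^2\|v\|_r^{r-2}+C\mathsf p\|v\|_r^{r-1},
\end{align*}
with $C$ independent of $r$. Thus
$\frac d{dt}\|v\|_r^2\leq Cr\mathsf p^2+\|v\|_r^2$, and the claim follows.

\emph{Step 3: first derivatives.} The function $u=\partial_zv$ satisfies
\[
\partial_tu+\cA_vu-\dH u-\nu_\ve\partial_z^2u+f_0u^\perp
=\nH T+(\nH\cdot v)u-(u\cdot\nH)v+\partial_zF.
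\]
Test with $|u|^{r-2}u$ for $r=2$ and $r=q$, and move the derivatives off $T$ and
$v$ on the right side. We get
\begin{equation}\label{uest}
\frac d{dt}\|u\|_r^r+\int_\Omega|u|^{r-2}|\nH u|^2
\leq C(1+\|v\|_\infty^2)(1+\|u\|_r^r).
\end{equation}
Let $q^*=\frac{2q}{q-2}\geq q$. The Gagliardo--Nirenberg inequality gives
\[
\|wu\|_2\leq C\|w\|_{L^\infty_zL^{q^*}}\|u\|_q
\leq C\big(1+\|\nH Y\|_2^{1-\frac2q}\|\dH Y\|_2^{\frac2q}\big)\|u\|_q .
\]
Testing \eqref{eqY} with $-\dH Y$, we therefore find
\[
\frac d{dt}\|\nH Y\|_2^2+\|\dH Y\|_2^2\leq C\|G\|_2^2
+C\big(1+\|v\|_\infty^2+\|u\|_q^{q^*}\big)\big(1+\|\nH Y\|_2^2\big).
\]
Define
\[
A=e+\|(\nH Y,u)\|_2^2+(1+\|u\|_q^q)^{q^*/q},\qquad B=\|(\dH Y,\nH u)\|_2^2 .
\]
We have $\|\nH v\|_4\leq C(1+\|\nH Y\|_{H^1})\leq C(1+B)$. Lemma \ref{logsob} and
Step 2 then give $\|v\|_\infty^2\leq C\log(A+B)$. The function
$\gamma=1+\|(G,\nH Y)\|_2^2$ is bounded in $L^1(0,\cT)$, and
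\[
A'+B\leq C\big(\gamma+\log(A+B)\big)A\leq\tfrac12B+C(\gamma+\log A)A.
\]
It follows that $\sup_tA+\int_0^\cT B\,dt\leq C$. Returning to \eqref{uest}, we
also get $\int_0^\cT\|\nH|u|^{q/2}\|_2^2dt\leq C$.

\emph{Step 4: the nonlinear term.} By Step 3 and the Gagliardo--Nirenberg
inequality on $M$, applied to $\nH Y$ and to $|u|^{q/2}$,
\[
\|\nH v\|_{L^2_zL^{2q}}\leq C\big(1+\|\dH Y\|_2\big)^{1-\frac1q},\qquad
\|u\|_{L^2_zL^{2q}}\leq C\big(1+\|\nH|u|^{q/2}\|_2\big)^{\frac1q}.
\]
Also $\|v\|_{L^\infty_zL^{2q}}\leq C(1+\|u\|_{L^2_zL^{2q}})$ and
$\|w\|_{L^\infty_zL^{2q}}\leq C\|\nH v\|_{L^2_zL^{2q}}$. Hence $\cA_vv$ is bounded in
$L^2(0,\cT;L^2_zL^q)$. So is $G$, by \eqref{Gbound}, and so is
$\nH P=\nH\dH^{-1}\nH\cdot\overline{(G-\cA_vv)}$.

\emph{Step 5.} Apply Duhamel's formula to \eqref{eqY}. The vertical heat
semigroup is a contraction on $L^1_zX$. For $t\leq\cT$,
\[
\|\nH e^{t\dH}g\|_{W^{s,4}(M)}\leq Ct^{-\theta}\|g\|_{L^q(M)},\qquad
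\theta=\frac{1+s}2+\frac1q-\frac14<1 .
\]
By Step 4 and Young's inequality in time, the inhomogeneous part of $\nH Y$ is
bounded in $L^2(0,\cT;L^1_zW^{s,4})$. The initial value is $v_0+\lambda\cS T_0$,
and $\nH\cS T_0\in L^\infty_zW^{s,4}$. Finally, since
$B^s_{4,2}\subset W^{s,4}$, a dyadic decomposition gives
\[
\int_0^\cT\|\nH e^{t\dH}v_0(\cdot,z)\|_{W^{s,4}}^2dt
\leq C\|v_0(\cdot,z)\|_{B^s_{4,2}}^2 .
\]
We take square roots, integrate in $z$, and use Minkowski's inequality.
\end{proof}

\subsection{Propagation of horizontal regularity of the temperature}

\begin{proposition}\label{propT}
Let $\frac12<s<1$. Let $(v,T)$ be an admissible solution, or a smooth solution of
the $\ve$-system, on $(0,\cT)$. Assume that $T_0\in\cW^s$,
$Q\in L^\infty(0,\cT;\cW^s)$, and
$\mathsf y=\|\nH Y\|_{L^1_zW^{s,4}}\in L^2(0,\cT)$. Then
$\sup_t\|T\|_{\cW^s}\leq C$, where $C$ depends only on these norms, on
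$\sup_t\|T\|_\infty$, and on $s,h,\cT$.
\end{proposition}

\begin{proof}
Write $[\,\cdot\,]=[\,\cdot\,]_\rho$, $K=K_\rho$ and $T^y=T(x+y,z)$. As a function of
$(x,y,z,t)$, the difference $\vartheta=\delta_yT$ satisfies
\[
\partial_t\vartheta+\cA_v\vartheta+\delta_yv\cdot\nabla_y\vartheta
-\partial_z^2\vartheta-\ve\Delta_x\vartheta=-\delta_yw\,\partial_zT^y+\delta_yQ .
\]
We multiply by $\vartheta^3K$ and integrate over $\Omega\times\R^2$. For an
admissible solution this is justified by mollification and the commutator lemma
of DiPerna--Lions \cite{DL}. Indeed, $\vartheta$ is bounded,
$\partial_z\vartheta\in L^2$, $v\in L^\infty(0,\cT;H^1)$, and the terms containing
$w$ are locally integrable. With
$D=\iint\vartheta^2|\partial_z\vartheta|^2K$, we obtain
\begin{align*}
\frac14\frac d{dt}[T]^4+3D\leq{}&\frac14\iint\vartheta^4\,\nabla_y\cdot(K\delta_yv)
-\iint T^y\,\delta_y(\nH\cdot v)\,\vartheta^3K\\
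&+3\iint T^y\,\delta_yw\,\vartheta^2\partial_z\vartheta\,K+[Q][T]^3
=:J_1+J_2+J_3+[Q][T]^3 .
\end{align*}
Let $[f](z)$ denote the seminorm $[\,\cdot\,]$ on the slice at height $z$. Since
$\vartheta=0$ at $z=0$, we have
\[
\sup_z\,[T](z)^4\leq4[T]^2D^{1/2}.
\]
Since $\nH\cdot v=\nH\cdot Y-\lambda\cI T$ up to a function of $(z,t)$, we also have
\[
\int_{-h}^h[\nH\cdot v](z)\,dz+\sup_z\,[w](z)\leq C(\mathsf y+[T]).
\]
By Lemma \ref{loglip} and the bound $|\nabla K|\leq CK/(|y|+\rho)$,
\[
|\nabla_y\cdot(K\delta_yv)|\leq CK\big(\|\nH Y(\cdot,z)\|_{L^\infty(M)}+\log(e+[T])\big).
\]
Using $W^{s,4}\subset L^\infty$, we conclude that
\begin{align*}
J_1&\leq C\mathsf y[T]^2D^{1/2}+C[T]^4\log(e+[T]),\\
J_2&\leq C(\mathsf y+[T])[T]^{3/2}D^{3/8},\qquad
J_3\leq C(\mathsf y+[T])[T]D^{1/2}.
\end{align*}
Young's inequality now gives
\[
\frac d{dt}[T]^4\leq C\big(\mathsf y^2+\log(e+[T])\big)\big(1+[T]^4\big).
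\]
This bounds $[T]_\rho$ uniformly in $\rho$, and we let $\rho\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

\noindent\textbf{Global existence.}
Mollify the data and the forces, preserving their symmetries and bounds. Let
$(v_\ve,T_\ve)$ solve the $\ve$-system. Propositions \ref{propv} and \ref{propT}
give bounds that are uniform in $\ve$. In particular, $v_\ve$ is bounded in
$L^\infty(0,\cT;H^1)$ and $T_\ve$ is bounded in $L^2(0,\cT;H^{1/2}(\Omega))$. By
the equations, their time derivatives are bounded in $L^2(0,\cT;H^{-3})$. The
Aubin--Lions lemma \cite{Simon} yields a subsequence that converges strongly in
$L^2(\Omega\times(0,\cT))$ and in $C([0,\cT];H^{-1})$. Since $w_\ve$ converges
weakly in $L^2$, we can pass to the limit in the divergence form of the
equations. All the bounds pass to the limit by lower semicontinuity. A diagonal
argument gives a global admissible solution with
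$T\in L^\infty_{\rm loc}([0,\infty);\cW^s)$.

\medskip
\noindent\textbf{Uniqueness and continuous dependence.}
Let $(v_i,T_i)$, $i=1,2$, be admissible solutions on $(0,\cT)$ with the same
forces, and with data as in the theorem. By Proposition \ref{propT}, there is
$\sigma\in(\frac12,s]$ such that $T_i\in L^\infty(0,\cT;\cW^\sigma)$ and
$\nH Y_i\in L^2(0,\cT;L^1_zW^{\sigma,4})$. Put $u_i=\partial_zv_i$. By
\eqref{Sfacts}, the quantities
\[
|v_i|_1,\qquad|u_i|_0,\qquad\|T_i\|_{L^2_zW^{\sigma,4}}
\]
are bounded in time, and the quantities
\[
\|\nH v_i\|_{L^1_zW^{\sigma,4}},\qquad\|w_i\|_{L^\infty_zW^{\sigma,4}},\qquad
|u_i|_1,\qquad\|\nH v_i\|_{L^\infty_zL^2}
\]
belong to $L^2(0,\cT)$. Below, $\gamma$ denotes various functions in $L^1(0,\cT)$
that are controlled by these norms. Set
\begin{gather*}
V=v_1-v_2,\qquad W=w_1-w_2,\qquad\Theta=T_1-T_2,\qquad Z=V+\cS\Theta,\\
X=|\Theta|_{-1/2},\qquad X_z=|\partial_z\Theta|_{-1/2}.
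\end{gather*}
Then
\[
|V|_{1/2}+\|W\|_{L^\infty_zH^{-1/2}}\leq C(X+|Z|_{1/2}),\qquad
\|\Theta\|_{L^\infty_zH^{-1/2}}^2\leq CXX_z .
\]
The temperature difference solves
\[
\partial_t\Theta-\partial_z^2\Theta=-\nH\cdot(v_1\Theta+VT_2)-\partial_zj,\qquad
j=w_1\Theta+WT_2 .
\]
By \eqref{pa}, $|j|_{-1/2}\leq\gamma^{1/2}X+C|Z|_{1/2}$. We test with
$\Lambda^{-1}\Theta$. This is allowed, because this function and its horizontal
and vertical derivatives are square integrable. Applying \eqref{pc} and
\eqref{pa} on each slice, we get
\[
\frac12\frac d{dt}X^2+X_z^2\leq C\|\nH v_1\|_{L^1_zL^\infty}XX_z
+C|V|_{1/2}(XX_z)^{1/2}+|j|_{-1/2}X_z .
\]
Therefore
\begin{equation}\label{diffT}
\frac d{dt}X^2+X_z^2\leq\gamma X^2+C|Z|_{1/2}^2 .
\end{equation}

Next, we subtract the equations \eqref{eqY} for $Y_1$ and $Y_2$, whose right sides
are square integrable, and test with $Z$. Since
$\int_\Omega\cA_{v_1}Z\cdot Z=0$,
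\[
\frac12\frac d{dt}|Z|_0^2+|\nH Z|_0^2\leq
\int_\Omega\big(G_1-G_2+\cA_{v_1}\cS\Theta-(V\cdot\nH)v_2-Wu_2\big)\cdot Z .
\]
We use \eqref{Sfacts}, \eqref{pb} and $H^{1/2}(M)\subset L^4(M)$. In the last
term we split $W=\cI\nH\cdot\cS\Theta-\cI\nH\cdot Z$. This gives
\begin{align*}
\Big|\int_\Omega(G_1-G_2)\cdot Z\Big|&\leq C(X_z+|j|_{-1/2})|Z|_0+C(X+|Z|_0)|Z|_1,\\
\Big|\int_\Omega\cA_{v_1}\cS\Theta\cdot Z\Big|&\leq CX|v_1|_1|Z|_1+C\|w_1\|_\infty X|Z|_0,\\
\Big|\int_\Omega(V\cdot\nH)v_2\cdot Z\Big|&\leq C\|\nH v_2\|_{L^\infty_zL^2}|V|_{1/2}|Z|_{1/2},\\
\Big|\int_\Omega Wu_2\cdot Z\Big|&\leq CX|u_2|_1|Z|_1+C|Z|_1|u_2|_{1/2}|Z|_{1/2}.
\end{align*}
Recall that $|f|_{1/2}^2\leq|f|_0|f|_1$. In particular,
$|u_2|_{1/2}^4\in L^1(0,\cT)$. By Young's inequality,
\[
\frac d{dt}|Z|_0^2+|\nH Z|_0^2\leq\tfrac12X_z^2+\gamma\big(X^2+|Z|_0^2\big).
\]
We add \eqref{diffT} and absorb $C|Z|_{1/2}^2$ by interpolation. Gr\"onwall's
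inequality then yields
\[
\sup_{0\leq t\leq\cT}\big(|\Theta|_{-1/2}+\|V\|_2\big)\leq C\|(V,\Theta)(0)\|_2 .
\]
This proves uniqueness. Since $\|\Theta\|_2^2\leq|\Theta|_{-1/2}|\Theta|_{1/2}$ and
$|\Theta|_{1/2}\leq C$, it also proves H\"older continuous dependence. \qed

\section{A linearized system without uniqueness}\label{s5}

\subsection{The background flow}

Fix $b>0$. For $n\geq n_0$, where $n_0$ will be large, set
\[
\ell_n=4^{-n},\quad a_n=\ell_n^b,\quad k_n=\ell_n^{-1-2b},\quad
\omega_n=a_nk_n=\frac1{a_n\ell_n},\quad\epsilon_n=\ell_n^{\min\{b,1\}/4}.
\]
Then $a_n^2k_n\ell_n=1$ and $a_n+\ell_n\leq2\epsilon_n^4$.

\emph{Horizontal profiles.} Let $U_n\subset M$ be the disc of radius $\ell_n$
centered at $x^{(n)}=(4\ell_n,0)$. These discs are disjoint. Fix a nonzero real
function $\chi\in C_c^\infty(\{|x|<1\})$, and let
$\chi_n=\chi((x-x^{(n)})/\ell_n)$.

\emph{Time profiles.} Let $t_n=1/n$ and $I_n=[t_{n+1},t_n]$. We call $I_n$ the
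$n$-th stage, so stages with a larger index come earlier. Choose smooth functions
$\alpha_n,\beta_n\geq0$, supported inside the first and the second half of
$I_n$, respectively, with
\[
\int\alpha_n\,dt=n,\qquad\int\beta_n\,dt=1 .
\]
We take them to be rescalings of a fixed bump function, so that each of their
derivatives is bounded by a power of $n$.

\emph{Vertical profiles.} Let
\[
\Sigma_0=(\tfrac h5,\tfrac{2h}5),\quad\Sigma_1=(\tfrac{3h}5,\tfrac{4h}5),\quad
L_0(z)=\frac z{\sqrt h},\quad L_1(z)=\frac{h-z}{\sqrt h},
\]
and $\langle f,g\rangle=\int_0^hfg\,dz$. Choose $\psi_i\in C_c^\infty(\Sigma_i)$
such that $\zeta_i=L_i\psi_i''$ satisfies $\langle\zeta_i,\zeta_i\rangle=1$.
Extend $\psi_i$ as an odd function and $\zeta_i$ as an even function. Note that
$\overline{\zeta_i}=0$. The indices of $\Sigma,L,\psi,\zeta$ are read modulo $2$.
On odd functions, $\cI^2$ is the inverse of $\partial_z^2$ on $(0,h)$ with
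Dirichlet conditions. Its Green's function shows that, if $f$ is odd and
supported in $\pm\Sigma_{n+1}$, then
\begin{equation}\label{rank}
\cI^2f=-L_n\langle L_{n+1},f\rangle\qquad\text{on }\Sigma_n .
\end{equation}

Now define
\begin{gather*}
\Pi=-\sum_{n\geq n_0}a_nk_n^{-2}\chi_n(x)\big[\alpha_n(t)\psi_{n+1}(z)\cos k_nx_1
-\beta_n(t)\psi_n(z)\sin k_nx_1\big],\\
v_*=-\nH\partial_z\Pi,\qquad w_*=\dH\Pi,\qquad T_*=\partial_z^2w_* .
\end{gather*}
These functions have the symmetries \eqref{bc1}--\eqref{bc2}, and
\begin{equation}\label{bal}
\nH\cdot v_*+\partial_zw_*=0,\qquad v_*+\cS T_*=0,\qquad\dH v_*+\nH\cI T_*=0 .
\end{equation}

When working on $I_n$, we drop the index $n$ from
$\ell,a,k,\omega,\epsilon,\chi,\alpha,\beta$. We write $A\lesssim B$, or $A=O(B)$,
if $|A|\leq Cn^CB$. The constant $C$ does not depend on $n$, on $n_0$, or on the
index $N$ introduced below. On $I_n$, the background is supported in
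$\{x\in U_n\}$, and for all fixed $i,j,m$,
\begin{equation}\label{bg}
|\partial_t^i\partial_z^j\nH^m(T_*,w_*,kv_*)|\lesssim ak^m .
\end{equation}
For large $n_0$, the functions $T_*$, $w_*$, $v_*$, their $z$-derivatives, and
$\nH v_*$ are therefore bounded by $1$. Since $1/(k\ell)=a^2$, we have
\begin{equation}\label{bg2}
\begin{aligned}
w_*&=a\chi\big(\alpha\psi_{n+1}\cos kx_1-\beta\psi_n\sin kx_1\big)+O(a^3),\\
T_*&=a\chi\big(\alpha\psi_{n+1}''\cos kx_1-\beta\psi_n''\sin kx_1\big)+O(a^3),\\
\nH T_*&=-\omega\chi\big(\alpha\psi_{n+1}''\sin kx_1+\beta\psi_n''\cos kx_1\big)(1,0)
+O(a^2\omega).
\end{aligned}
\end{equation}
Finally, we use $\|f\|_{L^r(M)}\leq C\sqrt r\|f\|_{H^1(M)}$ with $r=n$, together
with H\"older's inequality and duality, to get
\begin{equation}\label{loc}
\|f\|_{L^2(U_n)}\lesssim\ell\|f\|_{H^1(M)},\qquad
\|f\|_{H^{-1}(M)}\lesssim\ell\|f\|_{L^2(M)}\ \text{ if }\operatorname{supp}f\subset\overline{U_n}.
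\end{equation}

The linearization of \eqref{mom}--\eqref{temp} at $(v_*,T_*)$ is
\begin{gather}
\partial_tV+\cA_{v_*}V+\cA_Vv_*-\dH V-\nu\partial_z^2V+f_0V^\perp
+\nH(P-\cI\Theta)=0,\quad\nH\cdot\overline V=0,\label{linV}\\
\partial_t\Theta+\cA_{v_*}\Theta+\cA_VT_*-\partial_z^2\Theta=0.\label{linT}
\end{gather}
Here $V$ is even, $\Theta$ is odd, and $W=-\cI\nH\cdot V$. The aim of this section
is the following result.

\begin{proposition}\label{proplin}
If $n_0$ is large, then \eqref{linV}--\eqref{linT} has a solution
$(V,\Theta)\in C^\infty(\overline\Omega\times[0,\infty))$ that vanishes to infinite
order at $t=0$ and satisfies $\Theta\not\equiv0$.
\end{proposition}

\subsection{Amplification in one stage}

Fix $N>n_0$. We solve \eqref{linV}--\eqref{linT} on $[t_N,t_{n_0}]$ with the data
\[
\Theta(t_N)=g_N\zeta_N',\qquad V(t_N)=-\cS\Theta(t_N),\qquad
g_N=c_N\frac{\chi_N^2}{\int_M\chi_N^2dx},\quad c_N>0 .
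\]
The coefficients are smooth on this interval. In the $H^j$ energy estimates, the
terms containing the highest derivatives of $W$ and of $\nH\cI\Theta$ are absorbed
by the horizontal viscosity. So Galerkin's method gives a unique smooth solution.

At points $x$ where the background vanishes, \eqref{linT} is the heat equation in
$z$. Hence $\Theta=\sum_{n=n_0}^N\Theta_n$, where $\Theta_n$ is supported in
$\{x\in U_n\}$. For $n<N$, $\Theta_n$ vanishes before $t_{n+1}$. For every $n$,
it evolves by $e^{t\partial_z^2}$ after $t_n$. Define
\[
\|f\|_{\sigma,*}=\sup_t|f|_\sigma+\Big(\int|\partial_zf|_\sigma^2dt\Big)^{1/2},\qquad
m_n=\|\Theta_n\|_{-1,*}+\omega_n^{-1}\|\Theta_n\|_{0,*}.
\]
In $m_n$ the time interval is $[t_N,t_{n_0}]$. For $n<N$, restricting it to
$I_n$ changes $m_n$ by at most a constant factor. Also define
\[
\xi_n(t)=\int_0^t\beta_n(t')e^{(t-t')\partial_z^2}\zeta_n\,dt'\quad(n<N),\qquad
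\xi_N(t)=e^{(t-t_N)\partial_z^2}\zeta_N .
\]
For $t_n\leq t\leq t_{n_0}$, we have $\|\xi_n(t)-\zeta_n\|_{L^2}\leq C/n_0$.

\begin{lemma}\label{amp}
There is $\kappa>0$ such that, if $n_0$ is large, the following holds for every
$N>n_0$. For $n_0\leq n\leq N$ there are functions $g_n(x)\geq0$, supported in
$U_n$, with $c_n=\int_Mg_n\,dx>0$, such that
\begin{gather}
m_n\leq\epsilon_n^{-1}c_n,\qquad
|\cI\Theta_n(t)-g_n\xi_n(t)|_{-1}\leq\epsilon_nc_n\quad(t_n\leq t\leq t_{n_0}),\label{ind1}\\
c_n\geq\kappa n\,c_{n+1}\quad(n<N).\label{ind2}
\end{gather}
\end{lemma}

\begin{proof}
For $n=N$, the claim follows from \eqref{loc}. Let $n<N$, and assume the claim
for all larger indices. The constant $\kappa$ is fixed in Step 2 and depends only
on $\chi$. We take $n_0$ so large that $\kappa n_0$ exceeds all the fixed
constants that occur. Put
\[
\mu=m_n+\epsilon_n^{-1}c_{n+1}.
\]
Below, $\|\cdot\|$ is the norm of $L^2(\Omega\times I_n)$, and $\|\cdot\|_U$ is its
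restriction to $x\in U_n$. We write $\|f\|_-=\|\Lambda^{-1}f\|$. Norms
$\|\cdot\|_{\sigma,*}$ are taken over $I_n$. In divergence form, \eqref{linT} reads
\begin{equation}\label{div}
\partial_t\Theta-\partial_z^2\Theta=-\partial_zJ-\nH\cdot J',\qquad
J=w_*\Theta+WT_*,\quad J'=v_*\Theta+VT_* .
\end{equation}

\emph{Step 1: bounds on the velocity.} The field $Z=V+\cS\Theta$ vanishes at
$t_N$ and satisfies
\begin{align*}
&\partial_tZ+\cA_{v_*}Z-\dH Z-\nu\partial_z^2Z+\nH P\\
&\qquad=\cA_{v_*}\cS\Theta-\cA_Vv_*-f_0V^\perp
+\cS\big[(1-\nu)\partial_z^2\Theta-\partial_zJ-\nH\cdot J'\big].
\end{align*}
Substitute $V=Z-\cS\Theta$ on the right side. The terms containing $Z$ have $L^2$
norm at most $C|Z|_1$. On $I_l$, by \eqref{Sfacts}, \eqref{bg} and \eqref{loc},
the terms containing $\Theta$ have $L^2$ norm at most
\[
Cl^C\big(|\Theta|_{-1}+|\partial_z\Theta|_{-1}+\omega_l^{-1}|\Theta|_0\big).
\]
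Here we used $a_l/k_l\leq\omega_l^{-1}$ for the terms containing $v_*$, and
$a_l\ell_l=\omega_l^{-1}$ for $\cS\partial_zJ$. Let
$\mathsf m_l=\sum_{j\geq l}(\omega_j/\omega_l)m_j$. The energy estimate gives
\begin{equation}\label{Zest}
\sup_{t_N\leq t\leq t_n}|Z|_0^2+\int_{t_N}^{t_n}|Z|_1^2dt
\leq C\sum_{l=n}^{N-1}l^C\mathsf m_l^2 .
\end{equation}
By the induction hypothesis, $\mathsf m_l\leq C\epsilon_l^{-1}c_l$ for $l>n$, and
$\mathsf m_n\leq C\mu$. By \eqref{ind2}, the right side of \eqref{Zest} is
$O(\mu^2)$. Consequently,
\begin{equation}\label{rough}
\|V\|+\|\nH Z\|\lesssim\mu,\qquad\|\Theta\|+\|\nH V\|+\|W\|\lesssim\omega\mu,\qquad
\|Z\|_U\lesssim\ell\mu .
\end{equation}
On $U_n$ we have $\Theta=\Theta_n$, and $W-\cI^2\Theta_n$ is the sum of
$-\cI\nH\cdot Z$ and a term bounded by the horizontal mean of $\Theta$. Hence
\begin{equation}\label{Wloc}
\|W-\cI^2\Theta_n\|_U\lesssim\mu .
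\end{equation}

\emph{Step 2: the velocity induced by the earlier stages.} Let
$V^e=-\sum_{l>n}\cS\Theta_l$, so that $V=V^e-\cS\Theta_n+Z$ on $I_n$. The kernel of
$\nH\dH^{-1}$ is $\Gamma(x)=x/(2\pi|x|^2)$, plus a function that is smooth near
$0$. If $x\in U_n$ and $x'\in U_l$ with $l>n$, then $x_1-x_1'\geq\ell$ and
$|x-x'|\leq7\ell$. Therefore
\[
c/\ell\leq\Gamma_1(x-x')\leq|\Gamma(x-x')|\leq C/\ell .
\]
The remainders $R_l=\cI\Theta_l-g_l\xi_l$ are supported in
$\{|x'|\leq\frac54\ell\}$, whereas $U_n\subset\{|x|\geq3\ell\}$. Cut off
$\Gamma(x-\cdot)$ to $\{|x'|\leq2\ell\}$. The resulting function has $H^1$ norm at
most $C/\ell$. So, for $x\in U_n$,
\[
\|(\Gamma*R_l)(x,\cdot)\|_{L^2_z}\leq C\epsilon_lc_l/\ell .
\]
Now $-V^e=\sum_{l>n}\big[(\Gamma*g_l)\xi_l+\Gamma*R_l\big]$. We have $g_{n+1}\geq0$,
$\langle\zeta_{n+1},\xi_{n+1}\rangle\geq\frac12$, and
$\sum_{l\geq n+2}c_l\leq2c_{n+1}/(\kappa n)$. For large $n_0$, the term
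$(\Gamma*g_{n+1})\xi_{n+1}$ therefore dominates. On $U_n\times I_n$ we get
\begin{equation}\label{Ve}
-\langle\zeta_{n+1},V_1^e\rangle\geq c'c_{n+1}/\ell,\qquad
\|V^e\|_{L^2_z}\leq Cc_{n+1}/\ell,
\end{equation}
where $c'>0$ is an absolute constant. Define
\begin{equation}\label{defg}
g_n=-\frac{\chi_n^2}{2\ell}\int_{I_n}\alpha\,\langle\zeta_{n+1},V^e_1\rangle\,dt .
\end{equation}
Then $g_n\geq0$, and \eqref{ind2} holds with $\kappa$ equal to $c'/2$ times the
integral of the square of the fixed profile $\chi$. Moreover,
$\|V^e\|_U\lesssim c_{n+1}$ and, by \eqref{loc},
$\|g_n\|_{H^{-1}}\lesssim c_{n+1}$.

\emph{Step 3: the oscillating part of $\Theta_n$.} Let $\Xi$ and $\widetilde\Xi$
vanish at $t_{n+1}$ and solve
\[
(\partial_t-\partial_z^2)\Xi=\alpha\psi_{n+1}''V_1,\qquad
(\partial_t-\partial_z^2)\widetilde\Xi=\beta\psi_n''V_1 .
\]
Put $\Theta^\sharp=\omega\chi(\Xi\sin kx_1+\widetilde\Xi\cos kx_1)$. These heat
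equations act at fixed $x$. So \eqref{rough} gives
\begin{equation}\label{Xi}
\|\chi(\Xi,\widetilde\Xi)\|_{0,*}\lesssim\|V\|_U,\qquad
\|(\Xi,\widetilde\Xi)\|_{0,*}\lesssim\mu,\qquad
\|\nH(\Xi,\widetilde\Xi)\|\lesssim\omega\mu .
\end{equation}
By \eqref{linT} and \eqref{bg2},
\[
(\partial_t+\cA_{v_*}-\partial_z^2)(\Theta_n-\Theta^\sharp)
=-\cA_{v_*}\Theta^\sharp-W\partial_zT_*+O(a^2\omega|V|).
\]
Since $1/\ell\leq\omega\leq k$, we have $\|\nH\Theta^\sharp\|\lesssim k\omega\mu$ and
$\|\partial_z\Theta^\sharp\|\lesssim\omega\mu$. By \eqref{bg} and \eqref{rough}, the
right side above has norm $O(a\omega\mu)$. Thus
\begin{equation}\label{sharp}
\|\Theta_n-\Theta^\sharp\|_{0,*}\lesssim a\omega\mu .
\end{equation}
Combining this with \eqref{Xi} and $V=V^e-\cS\Theta_n+Z$, we obtain
\begin{equation}\label{L2part}
\omega^{-1}\|\Theta_n\|_{0,*}\lesssim\|V\|_U+a\mu
\lesssim c_{n+1}+\|\Theta_n\|_{-1,*}+\epsilon^4\mu .
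\end{equation}

\emph{Step 4: the heat flux.} By \eqref{bg} and \eqref{rough},
$\|J'\|\lesssim a\mu$. In $J$, replace $\Theta$ by $\Theta^\sharp$, replace $W$ by
$\cI^2\Theta^\sharp$, and replace $w_*$ and $T_*$ by their leading terms in
\eqref{bg2}. By \eqref{Wloc} and \eqref{sharp}, the error is $O(a^2\omega\mu)$ in
$\|\cdot\|$. Since $a\omega=1/\ell$, \eqref{loc} shows that it is $O(a\mu)$ in
$\|\cdot\|_-$.

Now expand the products. We have $\alpha\widetilde\Xi=0$, because
$\widetilde\Xi$ vanishes on the first half of $I_n$. The only term that does not
oscillate is therefore
\[
J_0=-\frac{\beta\chi^2}{2\ell}\big(\psi_n\Xi+\psi_n''\,\cI^2\Xi\big).
\]
Every other term has the form $\ell^{-1}e^{\pm2ikx_1}R$, where $R$ is supported in
$U_n$. By \eqref{Xi}, $\|R\|\lesssim\mu$ and $\|\nH R\|\lesssim\omega\mu$. Writing
$\pm2ik\,e^{\pm2ikx_1}R=\partial_1(e^{\pm2ikx_1}R)-e^{\pm2ikx_1}\partial_1R$ and using
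\eqref{loc}, we find
\[
\|\ell^{-1}e^{\pm2ikx_1}R\|_-\lesssim(k\ell)^{-1}\big(\|R\|+\ell\|\nH R\|\big)
\lesssim a\mu .
\]
We have shown that
\begin{equation}\label{flux}
\|J-J_0\|_-+\|\nH\cdot J'\|_-\lesssim a\mu .
\end{equation}

\emph{Step 5: conclusion.} On the first half of $I_n$ we have $J_0=0$. There,
\eqref{div}, \eqref{flux} and the energy estimate for the heat equation give
$|\Theta_n|_{-1}\lesssim a\mu$. Together with \eqref{rough}, this yields
\[
\|\alpha(V-V^e)\|_U\lesssim(a+\ell)\mu .
\]
So in the definition of $\Xi$ we may replace $V_1$ by $V_1^e$. This changes $J_0$
by $O(\epsilon^4\mu/\ell)$ in $\|\cdot\|$.

Next, let $f$ be odd and supported in $\pm\Sigma_{n+1}$, and let
$0<\tau\leq|I_n|\leq n^{-2}$. The Gaussian bound for the heat kernel and the
identity $\cI^2(e^{\tau\partial_z^2}f-f)=\int_0^\tau e^{\tau'\partial_z^2}f\,d\tau'$
give
\[
\|e^{\tau\partial_z^2}f\|_{L^2(\Sigma_n)}
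+\|\cI^2(e^{\tau\partial_z^2}f-f)\|_{L^2(\Sigma_n)}\leq Ce^{-cn^2}\|f\|_{L^2}.
\]
For large $n_0$ we have $e^{-cn^2}\leq\epsilon^4$. Hence, up to another error of
the same size, we may drop the term $\psi_n\Xi$ from $J_0$. On the support of
$\beta\psi_n''$ we may also replace $\cI^2\Xi$ by
\[
\cI^2\int_{I_n}\alpha\,\psi_{n+1}''V_1^e\,dt
=-L_n\int_{I_n}\alpha\,\langle\zeta_{n+1},V_1^e\rangle\,dt\qquad(z\in\Sigma_n),
\]
where we used \eqref{rank}. In view of \eqref{defg} and \eqref{loc}, we obtain
\[
\|J_0+\beta g_n\zeta_n\|_-\lesssim\epsilon^4\mu .
\]
Since $(\partial_t-\partial_z^2)(g_n\partial_z\xi_n)=\partial_z(\beta g_n\zeta_n)$, it
follows from \eqref{div} and \eqref{flux} that
\begin{equation}\label{final}
\|\Theta_n-g_n\partial_z\xi_n\|_{-1,*}\lesssim\epsilon^4\mu .
\end{equation}
By \eqref{L2part}, \eqref{final} and Step 2,
\[
m_n\lesssim c_{n+1}+\epsilon^4\mu=c_{n+1}+\epsilon^3c_{n+1}+\epsilon^4m_n .
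\]
For large $n_0$ the last term can be absorbed. Thus $m_n\lesssim c_{n+1}$, and the
right side of \eqref{final} is $O(\epsilon^3c_{n+1})$. Since $c_{n+1}\leq c_n$, this
proves \eqref{ind1} at $t=t_n$ when $n_0$ is large. For later times, the heat
flow does not increase the norm in \eqref{ind1}.
\end{proof}

\subsection{Proof of Proposition \ref{proplin}}

By linearity, we may choose $c_N$ so that $c_{n_0}=1$. Then \eqref{ind2} gives
\begin{equation}\label{decay}
c_n\leq\kappa^{n_0-n}\frac{(n_0-1)!}{(n-1)!},
\end{equation}
uniformly in $N$. Let
\[
E_j=\|(V,\Theta)\|_{H^j(\Omega)}^2,\qquad
D_j=\|(\nH V,\partial_z\Theta)\|_{H^j(\Omega)}^2 .
\]
We claim that, for every $j\geq0$ and $n_0\leq n<N$,
\begin{equation}\label{high}
\sup_{t_N\leq t\leq t_n}E_j+\int_{t_N}^{t_n}D_j\,dt\leq C_j\ell_n^{-C_j}c_n^2,
\end{equation}
with $C_j$ independent of $N$. For $j=0$, this follows from \eqref{ind1},
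\eqref{ind2} and \eqref{Zest}. For $j\geq1$, we show that on $I_n$
\begin{equation}\label{tri}
E_j'+D_j\leq C_jE_j+C_j\ell_n^{-C_j}(E_{j-1}+D_{j-1}).
\end{equation}

Apply a spatial derivative $\partial^\gamma$ of order at most $j$ to
\eqref{linV}--\eqref{linT}, and test with $\partial^\gamma(V,\Theta)$. The
pressure term, the Coriolis term and the principal transport terms vanish. The
buoyancy term, and the terms $\partial^\gamma W\,\partial_z(v_*,T_*)$, are bounded by
$CD_j^{1/2}E_j^{1/2}$. Terms in which the equation contributes at most $j-1$
derivatives of $(V,W,\Theta)$ are bounded, by \eqref{bg}, by
\begin{equation}\label{lower}
C_j\ell_n^{-C_j}(E_{j-1}+D_{j-1})^{1/2}E_j^{1/2}.
\end{equation}
The remaining terms are quadratic in derivatives of $(V,\Theta)$ of order $j$.
Their coefficients are first derivatives of the background, and all of these
are bounded except $\nH w_*$ and $\nH T_*$. So only three kinds of terms need
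attention:
\[
\partial_iw_*\,\partial_z\partial^{\gamma-e_i}V\cdot\partial^\gamma V,\qquad
\partial_iw_*\,\partial_z\partial^{\gamma-e_i}\Theta\,\partial^\gamma\Theta,\qquad
(\partial^\gamma V\cdot\nH T_*)\,\partial^\gamma\Theta,
\]
with $i\in\{1,2\}$ and $|\gamma|=j$. Each of them contains a horizontal derivative
of $V$ or a vertical derivative of $\Theta$, and that factor is controlled by
$D_{j-1}^{1/2}$. These terms are therefore also bounded by \eqref{lower}, which
proves \eqref{tri}.

We have $E_j(t_N)\leq C_j\ell_N^{-C_j}c_N^2$. By \eqref{ind2},
$\sum_{l\geq n}\ell_l^{-A}c_l^2\leq C_A\ell_n^{-A}c_n^2$ for every $A$. So
\eqref{high} follows from \eqref{tri} by Gr\"onwall's inequality and induction on
$j$.

By the equations and \eqref{bg}, all time derivatives of $(V,\Theta)$ satisfy
bounds of the form \eqref{high} as well. Let $N\to\infty$. A subsequence converges,
with all derivatives, on compact subsets of $\overline\Omega\times(0,t_{n_0}]$. By
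\eqref{decay} and \eqref{high}, every derivative of the limit tends to zero as
$t\to0$. For $t\geq t_{n_0}$ the background vanishes, and the solution continues
smoothly for all time. Finally, \eqref{ind1} gives
\[
\int_{U_{n_0}}\langle\zeta_{n_0},\cI\Theta(t_{n_0})\rangle\,dx
\geq1-\frac C{n_0}-C\epsilon_{n_0}\geq\frac12
\]
for every $N$. Hence the limit has $\Theta\not\equiv0$. \qed

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm2}]
The quotient $(b+\frac2r)/(1+2b)$ tends to $\frac2r$ as $b\to0$, and to $\frac12$ as
$b\to\infty$. So we can fix $b>0$ such that
\[
\theta:=b+\tfrac2r-s(1+2b)>0 .
\]
Let $(v_*,T_*)$ and $(V,\Theta)$ be as in Section \ref{s5}, and set
\begin{gather*}
v^\pm=v_*\pm V,\qquad T^\pm=T_*\pm\Theta,\\
F=\partial_tv_*+\cA_{v_*}v_*-\nu\partial_z^2v_*+f_0v_*^\perp+\cA_VV,\\
Q=\partial_tT_*+\cA_{v_*}T_*-\partial_z^2T_*+\cA_V\Theta .
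\end{gather*}
The nonlinearity is quadratic. Therefore \eqref{bal}, \eqref{linV} and
\eqref{linT} show that both pairs $(v^\pm,T^\pm)$ solve
\eqref{mom}--\eqref{temp}, with the same $F$ and $Q$, and with pressures $\pm P$.
The pairs are different because $\Theta\not\equiv0$.

The terms containing $V$ and $\Theta$ are smooth up to $t=0$. Let $f$ be any
$(t,z)$-derivative of $T_*$ or of $Q-\cA_V\Theta$. On $I_n$, $f$ is supported in
$\{x\in U_n\}$. By \eqref{bg}, $|f|\lesssim a_n$ and $|\nH f|\lesssim a_nk_n$. Hence
\[
\|\delta_yf\|_r\lesssim a_n\ell_n^{2/r}\min\{1,k_n|y|\}
\leq a_nk_n^s\ell_n^{2/r}|y|^s=\ell_n^\theta|y|^s .
\]
In the same way, every $(t,z)$-derivative of $v_*$ and of $F-\cA_VV$ is $O(a_n)$
in $C^1(\overline\Omega)$ on $I_n$. These bounds tend to zero faster than any power
of $t_n=1/n$. This gives the stated regularity of $F$, $Q$, $v^\pm$ and $T^\pm$,
and shows that the initial data are zero.

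Finally, $T^\pm$ and $\partial_zT^\pm$ are bounded on bounded time intervals. By
\eqref{bal}, $Y^\pm=\pm(V+\cS\Theta)$ is smooth up to $t=0$. So both solutions are
admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $f\in\cB^{s,r}$, H\"older's inequality gives
$\|\delta_yf\|_4\leq C|y|^{s\min\{1,r/4\}}$. If $s>\max\{\frac12,\frac2r\}$, this
exponent exceeds $\frac12$. Then $\cB^{s,r}\subset\cW^\sigma$ for some
$\sigma\in(\frac12,1)$, and Theorem \ref{thm1} applies with $q=4$. The second
assertion is Theorem \ref{thm2}.
\end{proof}

\end{document}
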